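\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\tn}{\tilde{\nu}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A short proof of multiplicity for the semilinear subelliptic Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for $-\triangle_X u=f(x,u)+g(x,u)$, where $\triangle_X$ is a H\"ormander operator, $f$ is odd and superlinear, and the perturbation $g$ has no symmetry. Chen, Chen, Li and Liao found two sufficient conditions for the existence of an unbounded sequence of weak solutions, one through eigenvalue estimates and one through Morse indices. We prove both results by one short argument. The Borsuk--Ulam theorem, applied to thresholded local averages, replaces Morse theory and the Cwikel--Lieb--Rozenblum inequality. A dilation replaces the truncated energy functional. The argument gives a single spectral condition which contains the two earlier ones and is strictly weaker in some degenerate cases.
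\end{abstract}

\section{Introduction and main results}

Let $W\subset\mathbb{R}^n$, $n\geq2$, be open and connected. Let $X=(X_1,\ldots,X_m)$ be real smooth vector fields on $W$ satisfying H\"ormander's condition: their commutators up to some fixed length span $\mathbb{R}^n$ everywhere in $W$. Write $\triangle_X=-\sum_{i=1}^mX_i^*X_i$. On a nonempty bounded open set $\Omega\subset\subset W$ we consider
\begin{equation}\label{P}
\begin{cases}
-\triangle_Xu=f(x,u)+g(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $f\in C(\overline\Omega\times\mathbb{R})$ and $g$ is a Carath\'eodory function. Their primitives in the second variable, vanishing at $0$, are $F$ and $G$. With $\tn\geq3$ the generalized M\'etivier index (Definition \ref{def}), the hypotheses are as follows.
\begin{enumerate}
\item[(H.1)] $f(x,-v)=-f(x,v)$.
\item[(H.2)] $|f(x,v)|\leq C(1+|v|^{p-1})$, where $2<p<\frac{2\tn}{\tn-2}$.
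\item[(H.3)] $0<\mu F(x,v)\leq vf(x,v)$ for $x\in\overline\Omega$ and $|v|\geq R_0$, where $\mu>2$ and $R_0>0$.
\item[(H.4)] $|g(x,v)|\leq\alpha(x)+\beta|v|^\sigma$, where $0\leq\sigma<\mu-1$, $\beta\geq0$ and $0\leq\alpha\in L^{\frac{\mu}{\mu-1}}(\Omega)$.
\end{enumerate}

For the Laplacian, the theory of \eqref{P} goes back to Bahri--Berestycki \cite{BB}, Struwe \cite{St} and Rabinowitz \cite{R82}. Their principle is that certain min-max values must grow slowly if there are no large critical values. It then suffices to prove that these values grow fast, which they did with eigenvalue estimates. Bahri--Lions \cite{BL} and Tanaka \cite{T} reached larger exponents $p$ by combining Morse index estimates with the Cwikel--Lieb--Rozenblum inequality. For a different method, which applies to special domains, see Molle--Passaseo \cite{MP}.

For H\"ormander operators, Chen--Chen--Yuan \cite{CCY} carried out the eigenvalue approach when $g=g(x)$ and the boundary is non-characteristic. Chen--Chen--Li--Liao \cite{CCLL} then treated (H.1)--(H.4) on any smooth domain. Let $\lambda_k$ be the Dirichlet eigenvalues of $-\triangle_X$ on $\Omega$. The first main theorem of \cite{CCLL} gives an unbounded sequence of weak solutions if
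\begin{equation}\tag{L}
\lambda_k\geq ck^{2/\vartheta}(\ln k)^{-\kappa}\quad\text{for large }k,
\end{equation}
where $n\leq\vartheta\leq\tn$ and $\kappa\geq0$, and
\begin{equation}\tag{A1}
\frac{2p}{\vartheta(p-2)}-\frac{\tn}{\vartheta}>\frac{\mu}{\mu-\sigma-1}.
\end{equation}
The second uses Morse indices and gives the same conclusion if
\begin{equation}\tag{A2}
\frac{2p}{\tn(p-2)}>\frac{\mu}{\mu-\sigma-1}.
\end{equation}
Neither theorem contains the other. The two approaches also remain separate in the sequel \cite{CCLL2} on sign-changing solutions.

Our aim is to prove both theorems by one elementary argument. Put
\[
\gamma=\frac{\mu}{\mu-\sigma-1}>1,\qquad \omega=\frac{p}{p-2}-\frac{\tn}{2}>0.
\]

\begin{theorem}\label{thm1}
Let $X$ and $\Omega$ be as above, and assume {\rm(H.1)--(H.4)}. If
\begin{equation}\tag{S}
\limsup_{k\to\infty}k^{1-\gamma}\lambda_k^{\omega}=+\infty,
\end{equation}
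then the set of weak solutions of \eqref{P} is unbounded in $H^1_{X,0}(\Omega)$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $X$ and $\Omega$ be as above, and assume {\rm(H.1)--(H.4)}. Suppose either that {\rm(A2)} holds, or that {\rm(L)} holds together with
\begin{equation}\tag{A0}
1+\frac{2p}{\vartheta(p-2)}-\frac{\tn}{\vartheta}>\frac{\mu}{\mu-\sigma-1}.
\end{equation}
Then the set of weak solutions of \eqref{P} is unbounded in $H^1_{X,0}(\Omega)$.
\end{theorem}

\begin{remark}
Since (A1) implies (A0), Theorem \ref{thm2} contains both main theorems of \cite{CCLL}. No regularity of $\partial\Omega$ is needed. Condition (A0) reduces to (A2) for $\vartheta=\tn$, and its left side increases as $\vartheta$ decreases.
\end{remark}

\begin{remark}
From subelliptic analysis we use only the volume estimate of Nagel--Stein--Wainger and Jerison's Poincar\'e inequality. The topological tools are the Borsuk--Ulam theorem and the deformation lemma. The proof in \cite{CCLL} uses several further ingredients, none of which is needed here: Rabinowitz's truncated functional and his second family of min-max values, Tanaka's Morse index theorem, the Cwikel--Lieb--Rozenblum inequality, the critical Sobolev inequality, and a Friedrichs inequality obtained from trace theorems.
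\end{remark}

\begin{remark}
The comparison of two growth rates and the extension of odd maps through half-spaces come from \cite{BB,St,R82}. Our lower bound borrows from approximation theory: piecewise constant approximation on several scales \cite{BS}, and the use of Borsuk's theorem and of thresholding for nonlinear widths \cite{DHM,DKLT}. Detecting sparse vectors by a Vandermonde matrix is a standard device \cite[Section 2.2]{FR}. Lemma \ref{level} adapts the level-set proofs of Sobolev inequalities in \cite{BCLS,Le}. What appears to be new is the resulting bound in Proposition \ref{lower}, and the use of Lemma \ref{dil} in place of truncation.
\end{remark}

Section \ref{s2} collects the analytic and variational preliminaries. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} compares the conditions for the Grushin operator.

\medskip
\noindent\textbf{Notations:} We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The Hilbert space $H=H^1_{X,0}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ for the norm $\|u\|^2=\|u\|_2^2+\|Xu\|_2^2$, and its elements are extended by zero outside $\Omega$. The mean of $u$ over a set $Q$ is $u_Q$. The letters $c,C$ denote positive constants which depend only on the data of the problem and may change from line to line.

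\section{Preliminaries}\label{s2}

\subsection{Local averages for H\"ormander vector fields}

\begin{definition}\label{def}
Let $\nu_j(x)$ be the dimension of the space spanned at $x$ by the commutators of length at most $j$, with $\nu_0(x)=0$. Set $\nu(x)=\sum_{j\geq1}j(\nu_j(x)-\nu_{j-1}(x))$. The generalized M\'etivier index is $\tn=\max_{\overline\Omega}\nu$.
\end{definition}

Let $d$ be the Carnot--Carath\'eodory distance of $X$, which induces the usual topology of $W$, and let $B(x,r)$ be its open balls. List the commutators up to the length in H\"ormander's condition as $Y_1,\ldots,Y_N$, with lengths $d_1,\ldots,d_N$, and put
\[
\Lambda(x,r)=\sum_{i_1,\ldots,i_n}|\det(Y_{i_1},\ldots,Y_{i_n})(x)|\,r^{d_{i_1}+\cdots+d_{i_n}}.
\]
We quote two classical results.

\begin{proposition}[Nagel--Stein--Wainger \cite{NSW}, Jerison \cite{J}]\label{classical}
There is $r_0\in(0,1]$ such that the balls $B=B(x,r)$ with $x\in\overline\Omega$ and $0<r\leq r_0$ lie in a fixed compact subset of $W$ and satisfy
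\[
c\Lambda(x,r)\leq|B|\leq C\Lambda(x,r),\qquad
\int_B|u-u_B|^2dx\leq Cr^2\int_B|Xu|^2dx\quad\forall u\in C^\infty(W).
\]
\end{proposition}

For such $x$ and $r$ it follows that
\begin{equation}\label{vol}
|B(x,r)|\leq C|B(x,r/6)|,\qquad |B(x,r)|\geq cr^{\tn}.
\end{equation}
The first bound holds because $\Lambda$ is a polynomial in $r$ of bounded degree with nonnegative coefficients. For the second, choose a basis among the $Y_i(x)$ in order of increasing length. Its total length is $\nu(x)\leq\tn$. Hence the sum of the coefficients of $\Lambda(x,\cdot)$ of degree at most $\tn$ is a positive continuous function on the compact set $\overline\Omega$.

\begin{lemma}\label{cells}
There is $C_0>0$ with the following property. For each $r\in(0,1]$, the set $\Omega$ is covered by a family $\cQ_r$ of at most $C_0r^{-\tn}$ disjoint sets of finite positive measure such that
\begin{align}
\sum_{Q\in\cQ_r}|u_Q|^p&\leq C_0r^{-\tn}\|u\|_p^p&&\forall u\in L^p(\Omega),\label{avg}\\
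\sum_{Q\in\cQ_r}\int_Q|u-u_Q|^2dx&\leq C_0r^2\|Xu\|_2^2&&\forall u\in H.\label{poinc}
\end{align}
\end{lemma}

\begin{proof}
We may assume $r\leq r_0/3$, since $\cQ_{r_0/3}$ serves for larger $r$ after enlarging $C_0$. Take a maximal set of points $x_i\in\overline\Omega$ at mutual distances at least $r$. The balls $B(x_i,r/2)$ are disjoint, so there are at most $Cr^{-\tn}$ of them by \eqref{vol}. The balls $B_i=B(x_i,r)$ cover $\Omega$. Assign each point of $\bigcup_iB_i$ to the nearest $x_i$, using the least index in case of a tie. This gives disjoint Borel sets $Q_i$ with $B(x_i,r/2)\subset Q_i\subset B_i$. Thus $|Q_i|\geq cr^{\tn}$, and H\"older's inequality gives \eqref{avg}.

The $B_i$ have bounded overlap. Indeed, among those containing a given point, choose $B_l$ with $|B(x_l,r/2)|$ least. Their disjoint half-balls all lie in $B(x_l,3r)$, so their number is at most $|B(x_l,3r)|/|B(x_l,r/2)|\leq C$. Since $\int_{Q_i}|u-u_{Q_i}|^2\leq\int_{B_i}|u-u_{B_i}|^2$, summing the Poincar\'e inequalities gives \eqref{poinc} on $C_0^\infty(\Omega)$, and hence on $H$.
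\end{proof}

Because $p<\frac{2\tn}{\tn-2}$, we can fix a number $a$ with
\begin{equation}\label{a}
\frac{\tn}{p}<a<\frac{2}{p-2}.
\end{equation}

\begin{lemma}\label{level}
There is $C_1>0$ with the following property. Let $u\in H$, $r\in(0,1]$ and $t>0$. If $|u_Q|\leq2^{aj}t$ for all integers $j\geq0$ and all $Q\in\cQ_{2^{-j}r}$, then
\[
\|u\|_p^p\leq C_1t^{p-2}\left(\|u\|_2^2+r^2\|Xu\|_2^2\right).
\]
\end{lemma}

\begin{proof}
Put $t_j=2^{aj}t$. If $2t_j<|u(x)|\leq2t_{j+1}$ and $x\in Q\in\cQ_{2^{-j}r}$, then $|u(x)|\leq2|u(x)-u_Q|$. Therefore $|u(x)|^p\leq4(2t_{j+1})^{p-2}|u(x)-u_Q|^2$. Integrating over these level sets and over $\{|u|\leq2t\}$, we get from \eqref{poinc}
\[
\|u\|_p^p\leq(2t)^{p-2}\|u\|_2^2+4C_0r^2\|Xu\|_2^2\sum_{j\geq0}(2t_{j+1})^{p-2}4^{-j}.
\]
The series equals $Ct^{p-2}$, since $a(p-2)<2$.
\end{proof}

The following facts are known (see \cite{CC,CCLL}), but they follow at once from the two lemmas.

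\begin{proposition}\label{spec}
The embeddings of $H$ in $L^2(\Omega)$ and $L^p(\Omega)$ are compact. The Dirichlet spectrum of $-\triangle_X$ consists of eigenvalues $0\leq\lambda_1\leq\lambda_2\leq\cdots$, and $\lambda_k\geq ck^{2/\tn}$ for large $k$.
\end{proposition}

\begin{proof}
By \eqref{poinc}, the embedding in $L^2(\Omega)$ is a norm limit of finite rank operators, so it is compact. For nonzero $u\in C_0^\infty(\Omega)$, \eqref{avg} and \eqref{a} allow us to take $t=(C_0r^{-\tn})^{1/p}\|u\|_p$ in Lemma \ref{level}. This gives
\[
\|u\|_p^2\leq Cr^{-\tn(p-2)/p}\left(\|u\|_2^2+r^2\|Xu\|_2^2\right),
\]
which extends to $H$ by density. Apply it to a weakly null sequence in $H$, and then let $r\to0$. Since $\tn(p-2)/p<2$, the sequence tends to zero in $L^p(\Omega)$.

The spectral theorem now gives an orthonormal basis of $L^2(\Omega)$ of eigenfunctions $\varphi_k\in H$. Write
\[
H_k=\operatorname{span}\{\varphi_1,\ldots,\varphi_k\}.
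\]
For $k\geq2C_0$ and $r=(2C_0/k)^{1/\tn}$, the family $\cQ_r$ has fewer than $k$ members. So some nonzero $u\in H_k$ has mean zero on all of them. Then \eqref{poinc} gives $\|u\|_2^2\leq C_0r^2\lambda_k\|u\|_2^2$, which is the stated bound.
\end{proof}

\subsection{Tools from critical point theory}

By (H.3), the function $s\mapsto s^{-\mu}F(x,sv)$ is nondecreasing on $[1,\infty)$ when $|v|\geq R_0$. Together with (H.2), (H.3) and continuity, this gives, for all $x\in\overline\Omega$, $v\in\mathbb{R}$ and $s\in[1,2]$,
\begin{gather}
c|v|^\mu-C\leq F(x,v)\leq C(1+|v|^p),\label{F1}\\
vf(x,v)\geq\mu F(x,v)-C,\qquad F(x,sv)\geq s^\mu F(x,v)-C.\label{F2}
\end{gather}
In particular $1\leq\sigma+1<\mu\leq p$. By (H.4) and H\"older's inequality,
\begin{equation}\label{G}
\int_\Omega\big(|G(x,u)|+|ug(x,u)|\big)dx\leq C\left(1+\|u\|_\mu^{\sigma+1}\right).
\end{equation}
Hence the energy
\[
E(u)=\frac12\|Xu\|_2^2-\int_\Omega F(x,u)\,dx-\int_\Omega G(x,u)\,dx
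\]
satisfies
\begin{equation}\label{E}
\frac12\|Xu\|_2^2-C\|u\|_p^p-C\leq E(u)\leq\frac12\|u\|^2-c\|u\|_\mu^\mu+C\qquad\forall u\in H.
\end{equation}

\begin{proposition}\label{PS}
The functional $E$ is of class $C^1$ on $H$, its critical points are the weak solutions of \eqref{P}, and it satisfies the Palais--Smale condition.
\end{proposition}

\begin{proof}
We have $|v+f(x,v)+g(x,v)|\leq\alpha(x)+C(1+|v|^{p-1})$, with $\alpha\in L^{p/(p-1)}(\Omega)$. By the standard continuity of Nemytskii operators, $u\mapsto u+f(\cdot,u)+g(\cdot,u)$ is continuous from $L^p(\Omega)$ to its dual. Thus $E\in C^1$ and $\nabla E(u)=u-K(u)$, where
\[
(K(u),w)_H=\int_\Omega\big(u+f(x,u)+g(x,u)\big)w\,dx.
\]
The equation $\nabla E(u)=0$ is the weak form of \eqref{P}, and $K$ is compact by Proposition \ref{spec}. Fix $q\in(2,\mu)$. By \eqref{F1}--\eqref{G},
\[
qE(u)-(\nabla E(u),u)_H\geq\Big(\frac q2-1\Big)\|Xu\|_2^2+c\|u\|_\mu^\mu-C\left(1+\|u\|_\mu^{\sigma+1}\right)\geq c\|u\|^2-C.
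\]
So if $E(u_i)$ is bounded and $\nabla E(u_i)\to0$, then $(u_i)$ is bounded, and $u_i=\nabla E(u_i)+K(u_i)$ has a convergent subsequence.
\end{proof}

We shall use two textbook results.

\begin{proposition}[Deformation lemma, {\cite[Chapter I, Section 3]{Ch}}]\label{deform}
Let $J$ be a $C^1$ functional on a Hilbert space which satisfies the Palais--Smale condition and has no critical value in $[b,b']$. Then there is a continuous map $\eta:\{J\leq b'\}\to\{J\leq b\}$ which is the identity on $\{J\leq b\}$.
\end{proposition}

\begin{proposition}[Borsuk--Ulam theorem, {\cite[Chapter 7]{R86}}]\label{BU}
Let $U$ be a bounded symmetric open neighborhood of $0$ in $\mathbb{R}^l$. Every odd continuous map $\partial U\to\mathbb{R}^{l-1}$ has a zero.
\end{proposition}

\section{Proof of Theorem \ref{thm1}}\label{s3}

Let $\Gamma_k$ be the set of odd continuous maps $h:H_k\to H$ such that $h-\mathrm{id}$ is bounded, and put
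\[
b_k=\inf_{h\in\Gamma_k}\ \sup_{y\in H_k}E(h(y)).
\]
We first bound these values from below. The point is that only a few averages of a function can violate the hypothesis of Lemma \ref{level}, and then a few odd equations force all of them to satisfy it.

\begin{proposition}\label{lower}
For all large $k$ we have $b_{2k}\geq ck\lambda_k^\omega-C$.
\end{proposition}

\begin{proof}
Let $k$ be so large that $\lambda_k\geq1$, and let $h\in\Gamma_{2k}$. Put
\[
r=\lambda_k^{-1/2},\qquad t=(\delta\lambda_k)^{1/(p-2)},
\]
where $\delta>0$ will be fixed independently of $k$ and $h$. Enumerate the pairs $(j,Q)$ with $j\geq0$ and $Q\in\cQ_{2^{-j}r}$ by $i=1,2,\ldots$. To the $i$-th pair attach the bounded linear functional $\ell_i(u)=u_Q/(2^{aj}t)$ on $H$. For each $j$, \eqref{avg} gives
\begin{equation}\label{gen}
\sum_{Q\in\cQ_{2^{-j}r}}\Big|\frac{u_Q}{2^{aj}t}\Big|^p\leq C_0\,2^{-(ap-\tn)j}\,\frac{\|u\|_p^p}{r^{\tn}t^p}.
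\end{equation}
The constant $C_2=C_0\sum_{j\geq0}2^{-(ap-\tn)j}$ is finite by \eqref{a}. Set
\[
\rho=C_2^{-1}kr^{\tn}t^p=C_2^{-1}\delta^{p/(p-2)}k\lambda_k^\omega.
\]
Summing \eqref{gen} over $j$, we obtain
\begin{equation}\label{sparse}
\|u\|_p^p=\rho\quad\Longrightarrow\quad\sum_i|\ell_i(u)|^p\leq k.
\end{equation}

Let $\tau(s)=\operatorname{sgn}(s)\max\{|s|-1,0\}$, and define $\Psi:H\to\mathbb{R}^k$ by
\[
\Psi(u)=\sum_{i\geq1}\tau(\ell_i(u))\,(1,i,i^2,\ldots,i^{k-1}).
\]
By \eqref{gen}, all but finitely many terms vanish identically on any given bounded subset of $H$. So $\Psi$ is well defined, continuous and odd.

The set $U=\{y\in H_{2k}:\|h(y)\|_p^p<\rho\}$ is a symmetric open neighborhood of $0$. It is bounded, because $h-\mathrm{id}$ is bounded and all norms on $H_{2k}$ are equivalent. By Proposition \ref{BU}, there is $y\in\partial U$ such that $u=h(y)$ solves the $2k-1$ equations
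\[
\Psi(u)=0,\qquad\int_\Omega u\varphi_l\,dx=0\quad(1\leq l\leq k-1).
\]
Since $y\in\partial U$, we have $\|u\|_p^p=\rho$. By \eqref{sparse}, at most $k$ of the numbers $\tau(\ell_i(u))$ are nonzero. Any $k$ distinct vectors $(1,i,\ldots,i^{k-1})$ are linearly independent, by Vandermonde's determinant. Hence $\Psi(u)=0$ forces all these numbers to vanish. In other words, $|\ell_i(u)|\leq1$ for every $i$, which is the hypothesis of Lemma \ref{level}.

The orthogonality relations give $\|u\|_2^2\leq\lambda_k^{-1}\|Xu\|_2^2=r^2\|Xu\|_2^2$. So the lemma yields
\[
\rho\leq2C_1t^{p-2}r^2\|Xu\|_2^2=2C_1\delta\|Xu\|_2^2.
\]
By \eqref{E}, $E(u)\geq\big(\frac1{4C_1\delta}-C\big)\rho-C$. Fixing $\delta$ small enough, we get $E(u)\geq\rho-C$, as required.
\end{proof}

We turn to the upper bound. The next lemma shows that a slight dilation compensates for the lack of symmetry of $E$.

\begin{lemma}\label{dil}
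There is $A>0$ such that, for all $u\in H$ and $\varepsilon\in(0,1]$,
\[
E\big(\pm\sqrt{1+\varepsilon}\,u\big)\leq(1+\varepsilon)E(u)+A\varepsilon^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
Let $s=\sqrt{1+\varepsilon}$. Bernoulli's inequality gives $(\frac\mu2-1)\varepsilon\leq s^\mu-s^2\leq2^\mu$. Since $F(x,\cdot)$ is even, \eqref{F1}--\eqref{G} give
\begin{align*}
E(\pm su)-s^2E(u)&\leq-(s^\mu-s^2)\int_\Omega F(x,u)\,dx+C\left(1+\|u\|_\mu^{\sigma+1}\right)\\
&\leq-c\varepsilon\|u\|_\mu^\mu+C\|u\|_\mu^{\sigma+1}+C.
\end{align*}
By Young's inequality, this is at most $A\varepsilon^{-\frac{\sigma+1}{\mu-\sigma-1}}=A\varepsilon^{1-\gamma}$.
\end{proof}

\begin{proposition}\label{upper}
If the set of critical values of $E$ is bounded above, then there is $M>0$ such that $b_k\leq Mk^\gamma$ for all $k\geq1$.
\end{proposition}

\begin{proof}
By \eqref{E}, $E$ is bounded above on the line $H_1$. Choose $M$ larger than $\sup_{H_1}E$, than $A/(\gamma-1)$, and than every critical value. We construct maps $h_k\in\Gamma_k$ with $E\circ h_k\leq Mk^\gamma$ by induction, starting from $h_1=\mathrm{id}$.

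Given $h_k$, extend it to the half-space $D=\{w+z\varphi_{k+1}:w\in H_k,\ z\geq0\}$ by
\[
\bar h(w+z\varphi_{k+1})=h_k(w)+z\varphi_{k+1}.
\]
The map $\bar h-\mathrm{id}$ is bounded, all norms on $H_{k+1}$ are equivalent, and $\mu>2$. So \eqref{E} shows that $E(\bar h(y))\to-\infty$ as $\|y\|\to\infty$ in $D$. In particular $E\circ\bar h\leq b'$ for some $b'>Mk^\gamma$. Propositions \ref{PS} and \ref{deform} give a retraction $\eta$ of $\{E\leq b'\}$ onto $\{E\leq Mk^\gamma\}$.

The map $\eta\circ\bar h$ equals $h_k$ on $H_k$, and it equals $\bar h$ outside a compact subset of $D$. Its odd extension $\tilde h$ to $H_{k+1}=D\cup(-D)$ is therefore well defined and belongs to $\Gamma_{k+1}$. Each value of $\tilde h$ has the form $\pm u$ with $E(u)\leq Mk^\gamma$. Put
\[
h_{k+1}(y)=s\,\tilde h(y/s),\qquad s=\sqrt{1+1/k}.
\]
Then $h_{k+1}\in\Gamma_{k+1}$, and Lemma \ref{dil} with $\varepsilon=1/k$ gives
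\[
E\circ h_{k+1}\leq Mk^\gamma+(M+A)k^{\gamma-1}\leq M\left(k^\gamma+\gamma k^{\gamma-1}\right)\leq M(k+1)^\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If the critical values of $E$ were bounded above, Propositions \ref{lower} and \ref{upper} would give
\[
ck\lambda_k^\omega-C\leq b_{2k}\leq M(2k)^\gamma
\]
for all large $k$. This contradicts (S). So there are weak solutions $u_i$ with $E(u_i)\to+\infty$, and $\|u_i\|\to\infty$ by \eqref{E}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s4}

By Theorem \ref{thm1}, it is enough to check (S). Under (L) we have, for large $k$,
\[
k^{1-\gamma}\lambda_k^\omega\geq ck^{1+2\omega/\vartheta-\gamma}(\ln k)^{-\kappa\omega},
\]
and (A0) says precisely that $1+2\omega/\vartheta>\gamma$. Without assuming (L), Proposition \ref{spec} gives, for large $k$,
\[
k^{1-\gamma}\lambda_k^\omega\geq ck^{1+2\omega/\tn-\gamma}=ck^{\frac{2p}{\tn(p-2)}-\gamma},
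\]
and (A2) says that this exponent is positive. In both cases (S) holds.\qed

\section{An example}\label{s5}

\begin{example}
Following \cite[Section 5]{CCLL}, take $X=(\partial_{x_1},x_1\partial_{x_2})$ and a smooth bounded domain $\Omega\subset\mathbb{R}^2$ containing the origin. Then $\tn=3$, and (L) holds with $\vartheta=2$ and $\kappa=1$ by \cite[Example 8.4]{CC}. Let $f(x,u)=|u|^{p-2}u$ with $2<p<6$, so that we may take $\mu=p$. The three conditions give the following ranges. The first row is the perturbation considered in \cite{CCLL}.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|ccc}
g&\gamma&\text{(A1)}&\text{(A2)}&\text{(A0)}\\ \hline
|u|^{3p/4-1}&4&p<\frac{22}{9}&p<\frac{12}{5}&p<\frac{18}{7}\\
g(x)\in L^2(\Omega)&\frac{p}{p-1}&p<3&p<4&p<\frac{5+\sqrt{17}}{2}
\end{array}
\]
Of the two earlier conditions, (A1) is better in the first row and (A2) in the second. In both rows, Theorem \ref{thm2} gives a strictly larger range than either.
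\end{example}

\end{document}
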